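\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Sub}{\mathcal S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Hp}{H_{\rm ph}}
\newcommand{\Pp}{P_{\rm ph}}
\newcommand{\Np}{N_{\rm ph}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\mn}{m_{\rm ncl}}
\newcommand{\gn}{g_{\rm ncl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Dressed atoms and ions below the speed of light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a freely moving atom or positive ion, with spins and Fermi statistics, coupled to the quantized electromagnetic field with an ultraviolet cutoff. Call a total momentum $P$ subluminal if the ground state energy satisfies $E(P)-E(P-k)\le c|k|$ for all $k$, with $c<1$. For all values of the fine structure constant, of the cutoff and of the masses, we prove the binding condition at every subluminal momentum. We deduce that an atom has a ground state at all these momenta. An ion has one at almost all of them, in a coherent representation. Neither an infrared regularization nor the inequality $E(0)\le E(P)$ is assumed. Every velocity below that of light is attained at a subluminal momentum. For the physical parameters, with the cutoff at the electron mass, every $|P|\le0.999\,M$ is subluminal, $M$ being the total mass.
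\end{abstract}

\tableofcontents

\section{Introduction.}

In \cite{AGG} L. Amour, B. Gr\'ebert and J.-C. Guillot study a nucleus and $N$ electrons that move freely and are coupled to the quantized electromagnetic field. They show that the Hamiltonian $H(P)$ at total momentum $P$ has a ground state when both $|P|$ and the coupling constant are small. For positive ions they also regularize the infrared behaviour. For fixed nuclei, the corresponding small coupling theorem \cite{BFS} was extended to all couplings in two steps. M. Griesemer, E. Lieb and M. Loss \cite{GLL} derived the existence of a ground state from a binding condition, and Lieb and Loss \cite{LL} proved that condition for smooth cutoffs (see also \cite{BCV}).

For a moving nucleus, the strongest result we know of is due to M. Loss, T. Miyao and H. Spohn \cite{LMS}. They obtain a ground state at any coupling, for $|P|$ below the mass of the nucleus, under two hypotheses. The first is the energy inequality $E(0)\le E(P)$, which they prove only without spin and without Fermi statistics. The second is the binding condition at momentum $P$. For electrons with spin they verify it, assuming the first, when the nucleus is sufficiently heavy and $P^2$ is smaller than its mass times the binding energy of the fixed atom. Ions still need an infrared cutoff. Without one, D. Hasler and I. Herbst \cite{HH} showed that an ion has no ground state in Fock space where $\nabla E\ne0$. For a single charge, Hasler and O. Siebert \cite{HS1,HS2} constructed ground states at $P=0$ and, in a coherent representation, at almost every $P$ below the mass, again assuming the energy inequality. See \cite{CFP} for small coupling and \cite{F,HHS} for Nelson's model.

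In this paper we prove the binding condition for the moving system, for any masses and any value of the fine structure constant, at every subluminal momentum. We then obtain ground states for atoms and ions without the energy inequality and without infrared regularization. Sharp ultraviolet cutoffs are allowed. The set of subluminal momenta is open and never empty, and we give an explicit ball that it contains. We do not prove that it contains $P=0$ for every choice of the parameters.

The main step follows the idea of Zhislin \cite{Zh}. If binding failed, the system would split into bound clusters with a common velocity $v$. We place two of them at a large distance $R$, at exactly the prescribed total momentum, and compute the energy up to $o(1/R)$. Their photon clouds produce a magnetic interaction of the same order as the Coulomb one. The sum is the classical potential between two charges in uniform motion, which remains attractive for $|v|<1$. In place of the spatial localization of photons used in \cite{LL}, we separate the clouds by a finite rank projection.

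Several tools come from earlier work. The pull through formula and the concavity of $E(P)-P^2/2M$ go back to \cite{F}. The compactness argument is of the type of \cite{Ge,GLL}. The control of soft photons by a second order bound on $E$ is taken from \cite{HS1,HS2}. Our comparison of thresholds is a version at fixed momentum of \cite{Gr}, and it uses the splitting of Fock space of \cite{DG}.

\section{Definition of the model and self-adjointness.}

\subsection{The Hamiltonian.}

The particles $1,\dots,N$ are electrons of mass $m_j=m$, with Pauli matrices $\sigma_j$. The particle $N+1$ is a nucleus of mass $m_{N+1}=\mn$ and spin $s$, with spin matrices $S$ and Land\'e factor $\gn$. We set
\[
z_j=1,\quad s_j=\frac{\sigma_j}{2m}\quad(j\le N),\qquad z_{N+1}=-Z,\quad s_{N+1}=-\frac{\gn Z}{2\mn}S .
\]
Let $\F$ be the symmetric Fock space over $\hh=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. We omit the polarization index and the sum over it. We write $\phi(u)=a(u)+a^*(u)$, $\Hp=\dG(|k|)$, $\Pp=\dG(k)$ and $\Np=\dG(1)$. If $\epsilon(k)$ denotes the real polarization vectors, the fields are $A(x)=\phi(G_x)$ and $B(x)=\phi(F_x)$, where
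\[
G_x(k)=\frac{\rho(k)}{2\pi|k|^{1/2}}\,\epsilon(k)e^{-ik\cdot x},\qquad F_x(k)=-ik\wedge G_x(k).
\]
On wave functions antisymmetric in the electrons we consider, as in \cite{AGG},
\begin{equation}\label{H}
H=\sum_j\Big[\frac{(p_j-gz_jA(x_j))^2}{2m_j}-g\,s_j\cdot B(x_j)\Big]+\sum_{i<j}\frac{e^2z_iz_j}{|x_i-x_j|}+\Hp .
\end{equation}
Here $e\neq0$ and $g$ are real. The physical model is $g=e$, $\rho(0)=1$, and $e^2$ is the fine structure constant. We always assume
\begin{equation}\label{A}
\int(|k|^{-2}+|k|)\,|\rho(k)|^2dk<\infty .
\end{equation}
For binding at arbitrary coupling we assume that
\begin{equation}\label{B}
\rho\text{ is bounded, is continuous at }0,\text{ and vanishes for }|k|>\Lambda .
\end{equation}

Put $\|u\|_-=\|(1+|k|^{-1/2})u\|$ and $\|f\|_+=\|(|k|^{1/2}+|k|)f\|$, also for vector valued functions. By \eqref{A}, $\|G_x\|_-$ and $\|F_x\|_-$ are finite. The commutation relations and the Schwarz inequality give
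\begin{equation}\label{std}
\begin{gathered}
\|\phi(u)\Psi\|\le2\|u\|_-\|(\Hp+1)^{1/2}\Psi\|,\qquad
\|\phi(u)\Psi\|\le2\|u\|\,\|(\Np+1)^{1/2}\Psi\|,\\
\Big\|\int a^*(k)\xi(k)\,dk\Big\|\le\|(\Hp+1)^{1/2}\xi\|_- .
\end{gathered}
\end{equation}

\subsection{The reduced Hamiltonians.}

A \emph{cluster} is a nonempty set $I$ of particles. Its mass is $M=\sum_Im_j$, its charge number is $Q=\sum_Iz_j$, and its Hamiltonian is \eqref{H} with the sums restricted to $I$. We write the index $I$ only when several clusters occur.

Take the center of mass as origin. Let $x$ be the internal coordinates, with $\sum m_jx_j=0$, and let $\tilde p_j$ be the internal momenta. At total momentum $P$ the Hamiltonian $H(P)$ is given by \eqref{H} with $p_j-gz_jA(x_j)$ replaced by
\[
\pi_j=\pi_j(P)=\tilde p_j+\frac{m_j}{M}(P-\Pp)-gz_jA(x_j).
\]
We regard it as a quadratic form on $\D=D(|\tilde p|)\cap D(|\Pp|)\cap D(\Hp^{1/2})$. With
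\[
U=\frac1M\sum_j\pi_j,\qquad J=\sum_j\frac{z_j}{m_j}\pi_j,
\]
we have, for $q\in\R^3$,
\begin{equation}\label{shift}
H(P)+q\cdot U+\frac{q^2}{2M}=H(P+q),\qquad
H(P)+q\cdot J+\sum_j\frac{z_j^2q^2}{2m_j}\simeq H(P+Qq).
\end{equation}
The unitary equivalence is implemented by $\exp(iq\cdot\sum z_jx_j)$. Set $E(P)=\inf\sigma(H(P))$ and
\[
\Sigma(P)=\lim_{R\to\infty}\inf\{\la\Psi,H(P)\Psi\ra:\ \|\Psi\|=1,\ \Psi=0\text{ for }|x|<R\}.
\]
For one particle $\Sigma=+\infty$. We say that $(I,P)$ is \emph{bound} if $E(P)<\Sigma(P)$.

If $\|f\|_+<\infty$, \emph{displacing by $f$} means making the substitutions
\[
\phi(u)\to\phi(u)+2\re\la u,f\ra,\qquad \dG(\tau)\to\dG(\tau)+\phi(\tau f)+\la f,\tau f\ra\quad(\tau=|k|,\ k).
\]
For $f\in\hh$ this is conjugation by the Weyl operator $W(f)$. For $|v|<1$ let
\[
\omega_v(k)=|k|-v\cdot k,\qquad f_v=gQ\,\frac{v\cdot G_0}{\omega_v},
\]
and let $H^v(P)$ be $H(P)$ displaced by $f_v$. This is the infrared renormalized Hamiltonian, as in \cite{HS2}. It equals $H(P)$ when $Q=0$ or $v=0$. The identities \eqref{shift} remain true after a displacement.

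\begin{lemma}\label{basic}
The form $H(P)$, displaced or not, is closed and bounded below on $\D$, and so defines a self-adjoint operator. Its form norm is equivalent to that of $\D$, locally uniformly in $P$. Its infimum over the unit vectors supported in a given set of configurations does not depend on the displacement. The function $E(P)-P^2/2M$ is concave, and $\liminf_{|P|\to\infty}E(P)/|P|\ge1$.
\end{lemma}

\begin{proof}
Let $K=\sum\pi_j^2/2m_j+\Hp$. The operators $\tilde p_j-\pi_j+m_jU$ and $P-\Pp-MU$ are sums of field operators and bounded functions. By \eqref{std}, $K+1$ therefore defines the norm of $\D$. For the same reason the other terms of $H(P)$ are infinitesimally $K$-bounded, uniformly in $P$, and $|P|\le(1+\varepsilon)K+C_\varepsilon$. This proves the assertions on the form and on the growth of $E$.

As a bounded form on $\D$, the displaced Hamiltonian is continuous in $f$ for $\|\cdot\|_+$. The $f\in\hh$ are dense for this norm, and $W(f)$ preserves supports. Hence the infima do not depend on $f$. Finally, by \eqref{shift}, $E(P)-P^2/2M$ is an infimum of affine functions.
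\end{proof}

In particular, for each $P$ there is $u\in\R^3$ such that
\begin{equation}\label{super}
E(P+q)\le E(P)+u\cdot q+q^2/2M\qquad\text{for all }q .
\end{equation}
We say that $E$ \emph{has velocity $v$ at $P$} if, for some $C$,
\begin{equation}\label{vel}
E(P+q)\ge E(P)+v\cdot q-Cq^2\qquad\text{for all }q .
\end{equation}
Then $u=v=\nabla E(P)$. A concave function has a second order expansion almost everywhere (Alexandrov's theorem), and $E$ is bounded below. Thus $E$ has a velocity at almost every $P$.

\section{Main results.}

Define
\[
c(P)=\sup_{k\ne0}\frac{E(P)-E(P-k)}{|k|}.
\]
In this section the cluster is the whole system, and $\Sub=\{P:c(P)<1\}$ is the set of \emph{subluminal} momenta.

\begin{theorem}[Atoms]\label{atoms}
Let $N=Z$. Assume \eqref{B} and $|g\rho(0)|\le|e|$. Then, for every $P\in\Sub$, we have $E(P)<\Sigma(P)$, and $E(P)$ is an eigenvalue of $H(P)$ of finite multiplicity.
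\end{theorem}

\begin{theorem}[Positive ions]\label{ions}
Let $N<Z$. Assume \eqref{B} and $|g\rho(0)|\le|e|$, and let $P\in\Sub$. Then $E(P)<\Sigma(P)$, and the following hold.
\begin{itemize}
\item[(i)] If $E$ has velocity $v$ at $P$, then $H^v(P)$ has a ground state. This applies to almost every $P\in\Sub$. At every minimum point of $E$, $H(P)$ itself has a ground state.
\item[(ii)] $H(P)$ has a ground state if
\begin{equation}\label{IR}
\int_{|k|\le1}|k|^{-3}|\rho(k)|^2dk<\infty .
\end{equation}
\end{itemize}
The multiplicities are finite.
\end{theorem}

The condition $|g\rho(0)|\le|e|$ holds in the physical model for every $e$. The proofs use only the weaker condition
\begin{equation}\label{attr}
g^2|\rho(0)|^2\Big(1-\sqrt{1-c(P)^2}\Big)<e^2 .
\end{equation}
The next theorem describes $\Sub$.

\begin{theorem}\label{momenta}
Assume \eqref{B}.
\begin{itemize}
\item[(i)] $\Sub$ is open. For every $|v|<1$ the function $E(P)-v\cdot P$ attains its minimum. At any minimum point $P_v$, $E$ has velocity $v$, and $c(P)\le|v|+|P-P_v|/M$ for all $P$. Thus $\Sub$ contains the ball $|P-P_v|<M(1-|v|)$.
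\item[(ii)] If $|\rho|\le1$, then $\Sub$ contains every $P$ with $P^2<M^2-2M\delta$, where
\[
\delta=\frac{mNZ^2e^4}{2}+\frac{g^2\Lambda^2}{2\pi}\Big(\frac Nm+\frac{Z^2}{\mn}\Big)+\frac{g^2\Lambda^3}{2\pi}\Big(\frac Nm+\frac{|\gn|sZ}{\mn}\Big)^2 .
\]
\item[(iii)] If $g\rho(0)\ne0$ and $|\gn|s>1$, then $\Sub$ is unbounded.
\end{itemize}
\end{theorem}

\begin{corollary}
Assume \eqref{B}, with $g=e$, $e^2\le1/137$, $|\rho|\le1$ and $\Lambda\le m$. Let $N=Z\le118$, $\mn\ge1836\,Zm$ and $|\gn|s\le100$. Then $H(P)$ has a ground state for all $|P|\le0.999\,M$.
\end{corollary}

Indeed $\delta\le0.52\,Zm$ for these values, so that $2\delta/M<6\cdot10^{-4}$.

\begin{remark}
If the energy inequality holds, part (i) with $v=0$ gives the whole ball $|P|<M$, with no binding hypothesis. For the proton $\gn s\approx2.79$. So, by part (iii), hydrogen has ground states at arbitrarily large momenta in this model. This contrasts with the Cherenkov threshold expected in \cite{LMS} for a spinless nucleus.
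\end{remark}

For weak coupling, \eqref{A} is enough. Let $h$ be the internal Schr\"odinger operator $\sum\tilde p_j^2/2m_j+\sum_{i<j}e^2z_iz_j/|x_i-x_j|$, spins included. The following extends the two main theorems of \cite{AGG} from small $P$ to all $|P|<M$.

\begin{theorem}\label{weak}
Assume \eqref{A}, and either $N=Z$, or $N<Z$ and \eqref{IR}. For every $\theta<1$ there is $g_0>0$ such that $H(P)$ has a ground state for $|g|\le g_0$ and $|P|\le\theta M$. Its multiplicity is at most that of $\inf\sigma(h)$.
\end{theorem}

\section{Proof of theorem \ref{atoms}.}

For a cluster with at least two particles set
\[
E^{(2)}_I(P)=\min\{E_{I_1}(P_1)+E_{I_2}(P_2):\ I=I_1\sqcup I_2,\ P_1+P_2=P\}.
\]
The minimum is attained by lemma \ref{basic}. Theorem \ref{atoms} will follow from three facts about clusters.

\begin{theorem}\label{main}\
\begin{itemize}
\item[(i)] Let $(I,P)$ be bound, with $c_I(P)<1$. Suppose that one of the following holds:
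\begin{itemize}
\item[(a)] $Q=0$ and $v=0$;
\item[(b)] \eqref{IR} holds and $v=0$;
\item[(c)] \eqref{B} holds and $E_I$ has velocity $v$ at $P$.
\end{itemize}
Then $H_I^v(P)$ has a ground state, of finite multiplicity.
\item[(ii)] $E_I(P)\le E_I^{(2)}(P)\le\Sigma_I(P)$ for every $P$.
\item[(iii)] Let $I_1,I_2$ be disjoint clusters, with the nucleus in $I_1$. Suppose that $(I_1,P_1)$ and $(I_2,P_2)$ satisfy the hypotheses of (i), case (c), with the same $v$. Let $\psi\in C_0^\infty(\R^3\setminus\{0\})$ be real and normalized in $L^2$. Then, as $R\to\infty$,
\[
E_{I_1\cup I_2}(P_1+P_2)\le E_{I_1}(P_1)+E_{I_2}(P_2)+\frac{Q_1Q_2}{R}\int\psi^2\,V_v\,dy+o(1/R),
\]
where
\[
V_v(y)=\frac{e^2}{|y|}-g^2|\rho(0)|^2\Big(\frac1{|y|}-\frac{1-v^2}{\sqrt{(1-v^2)y^2+(v\cdot y)^2}}\Big).
\]
\end{itemize}
\end{theorem}

Let us deduce binding for $N\le Z$ and $P\in\Sub$. By (ii), a pair $(I,P)$ that is not bound satisfies $E_I(P)=E_I^{(2)}(P)$. Suppose that the whole system is not bound at $P$. Splitting repeatedly, we find a partition into $n\ge2$ clusters and momenta $P_i$ with sum $P$, such that each $(I_i,P_i)$ is bound and $E(P)=\sum E_{I_i}(P_i)$. By (ii) again,
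\begin{equation}\label{subadd}
E\Big(P+\sum q_i\Big)\le\sum E_{I_i}(P_i+q_i)\qquad\text{for all }q_1,\dots,q_n .
\end{equation}
Varying one $q_i$ gives $c_{I_i}(P_i)\le c(P)<1$. Let $u_i$ satisfy \eqref{super} for $(I_i,P_i)$. Taking $q_i=-q_l=q$ with $l\ne i$ gives
\[
E_{I_i}(P_i+q)-E_{I_i}(P_i)\ge E_{I_l}(P_l)-E_{I_l}(P_l-q)\ge u_l\cdot q-q^2/2M_l .
\]
Hence all the $u_i$ equal one vector $v$, each $E_{I_i}$ has velocity $v$ at $P_i$, and $|v|\le c(P)$.

Number the clusters so that $I_1$ contains the nucleus. Then $Q_1<0<Q_2$. For $y\perp v$, \eqref{attr} gives
\[
|y|\,V_v(y)=e^2-g^2|\rho(0)|^2\big(1-\sqrt{1-v^2}\big)>0 .
\]
Choose $\psi$ supported near such a point. Then (iii) yields $E_{I_1\cup I_2}(P_1+P_2)<E_{I_1}(P_1)+E_{I_2}(P_2)$. With (ii) we get $E(P)<\sum E_{I_i}(P_i)$, a contradiction. Thus $E(P)<\Sigma(P)$, and theorem \ref{atoms} follows from (i), case (a).

\subsection{Main estimates.}

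\begin{lemma}\label{conc}
Let $\mathcal E(P)-P^2/2M$ be concave. Suppose that, at some $P$, $\mathcal E(P-k)\ge\mathcal E(P)-c|k|-d$ for all $k$, with $d\ge0$. Then $\mathcal E(P-k)\ge\mathcal E(P)-(c+\sqrt{2d/M})|k|$ for all $k$.
\end{lemma}

\begin{proof}
Let $k_0=\sqrt{2Md}$. The claim is clear for $|k|\ge k_0$. Otherwise write $k=tq$ with $|q|=k_0$ and $0\le t<1$. Concavity gives
\[
\mathcal E(P-k)\ge(1-t)\mathcal E(P)+t\mathcal E(P-q)-tk_0^2/2M\ge\mathcal E(P)-t(ck_0+2d).\qedhere
\]
\end{proof}

In the rest of this subsection we assume the hypotheses of theorem \ref{main}(i). The operators $\pi_j$, $U$, $J$ are those of $H^v(P)$, and $f=f_v$. For $\mu\ge0$ let $H_\mu(P')=H^v(P')+\mu\Np$, as a form sum, and let $E_\mu(P')$ be its infimum. We have $E_\mu\ge E$. Since $\D\cap D(\Np^{1/2})$ is dense in $\D$,
\[
d_\mu:=E_\mu(P)-E(P)\to0\qquad(\mu\to0).
\]
Apply lemma \ref{conc} to $E_\mu$, with $c=c(P)$ and $d=d_\mu$. We find $\gamma>0$ and $0<\mu_0<1/2$ such that, for $0\le\mu\le\mu_0$,
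\begin{equation}\label{gap}
T(k):=H_\mu(P-k)-E_\mu(P)+|k|+\mu\ \ge\ \gamma(|k|+\mu).
\end{equation}
Put $L=H_\mu(P)-E_\mu(P)$. A \emph{$\mu$-state} is a unit vector in the spectral subspace $\{L\le\mu^2\}$. Such vectors exist for every $\mu>0$, and the $0$-states are the ground states. Below, $\Phi$ is a $\mu$-state, and the constants depend neither on $\Phi$ nor on $\mu\in[0,\mu_0]$.

\begin{lemma}\label{decay}
If $\mu_0$ is small enough, $\|\min(|x|,1/\mu)\Phi\|_\D\le C$. If $\mu=0$, then $\|(1+|x|)^n\Phi\|_\D\le C_n$ for all $n$.
\end{lemma}

\begin{proof}
Since $(I,P)$ is bound, the IMS formula gives $\beta,R_1>0$ such that, for small $\mu$,
\begin{equation}\label{ims}
L\ge\beta-C\,1_{\{|x|\le R_1\}} .
\end{equation}
Let $w=(R_0+\min(|x|,\ell))^n$. Then
\[
\la w\Phi,Lw\Phi\ra=\re\la w^2\Phi,L\Phi\ra+\sum_j\|(\nabla_jw)\Phi\|^2/2m_j .
\]
For $R_0$ large the last sum is at most $\frac\beta2\|w\Phi\|^2$. By \eqref{ims}, $\|w\Phi\|^2\le C(1+\mu^2\|w\|_\infty^2)$. The identity then gives the same bound for $\|w\Phi\|_\D^2$. Take $n=1$ and $\ell=1/\mu$ if $\mu>0$, and let $\ell\to\infty$ if $\mu=0$.
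\end{proof}

\begin{lemma}\label{pull}
For almost every $k$,
\begin{equation}\label{pt}
a(k)\Phi=g\,G_0(k)\cdot b(k)+T(k)^{-1}a(k)L\Phi,\qquad b(k)=T(k)^{-1}Y(k)\Phi,
\end{equation}
where
\[
Y(k)=\sum_je^{-ik\cdot x_j}\Big(\frac{z_j}{m_j}\pi_j+ik\wedge s_j\Big)-Qv+Qv\,\frac{k\cdot(U-v)-k^2/2M}{\omega_v(k)} .
\]
The term $T(k)^{-1}a(k)L\Phi$ has norm at most $C\mu^{1/2}$ in $L^2(dk)$.
\end{lemma}

\begin{proof}
We first show that $a(k)\Phi$ is in the form domain of $H_\mu$. For $\sigma>0$ let $N_\sigma=\dG(1_{\{|k|>\sigma\}})\le\Hp/\sigma$, and let $w=\min(N_\sigma+1,n)^{1/2}$. The commutators $[w,\phi(u)]$ and $[w,[w,\phi(u)]]$ are bounded by $C\|u\|$, uniformly in $n$. The other operators that enter $H_\mu$ commute with $w$. Expanding the squares, we get
\[
\la w\Phi,Lw\Phi\ra\le\re\la w\Phi,wL\Phi\ra+C\|\Phi\|_\D^2 .
\]
The right side is bounded in $n$, because $\Phi,L\Phi\in\D$. So $N_\sigma^{1/2}\Phi$ is in the form domain, and hence so is $a(k)\Phi$ for almost every $k$.

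Now use
\begin{equation}\label{api}
a(k)\pi_j(P)=\pi_j(P-k)a(k)-\hat G_j(k),\qquad \hat G_j=gz_jG_{x_j}+\frac{m_j}{M}kf,
\end{equation}
and $k\cdot\epsilon(k)=0$. Test the equation defining $L\Phi$ against $a^*(u)\Psi$. Here $u$ is bounded with compact support in $\R^3\setminus\{0\}$, and $\Psi$ runs over a countable form core of vectors with finitely many photons. We obtain, in the form sense,
\begin{multline*}
a(k)L\Phi=T(k)a(k)\Phi-g\sum_jG_{x_j}(k)\cdot\Big(\frac{z_j}{m_j}\pi_j+ik\wedge s_j\Big)\Phi\\
-f(k)\Big(k\cdot U-\frac{k^2}{2M}-|k|\Big)\Phi .
\end{multline*}
Since $\omega_vf=gQv\cdot G_0$, this is \eqref{pt}. Finally $\mu\Np\le L+d_\mu$, so $\|\Np^{1/2}L\Phi\|\le C\mu^{3/2}$. The last assertion follows from \eqref{gap}.
\end{proof}

\begin{lemma}\label{infra}
We have $\|b(k)\|\le C(1+|k|)/(|k|+\mu)$. In cases (a) and (c), and for $|k|\le1$, we also have $\|b(k)\|\le C|k|^{-3/4}$, and $\|b(k)\|\le C|k|^{-1/2}$ if $\mu=0$.
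\end{lemma}

\begin{proof}
The first bound follows from \eqref{gap}. In case (c), together with \eqref{pt}, it gives $\la\Phi,\Np\Phi\ra\le C|\log\mu|$ for $\mu>0$. Hence $E_{2\mu}(P)-E_\mu(P)\le C\mu|\log\mu|$. Summing over the values $2^{-l}\mu$, we get $d_\mu\le C\mu^{1/2}$. Put $d=d_\mu$ in case (c) and $d=0$ in case (a).

Let $O$ be a component of $J-Qv$ or, in case (c), of $U-v$. By \eqref{shift}, and by \eqref{vel} in case (c),
\begin{equation}\label{quad}
L+tO+Ct^2\ge-d\qquad(t\in\R).
\end{equation}
Take $t^2=\nu:=d+|k|+\mu$. Then $\pm O\le C\nu^{-1/2}(L+\nu)$. Since $\la\Phi,L\Phi\ra\le\nu$, it follows that
\[
|\la\Psi,O\Phi\ra|\le C\la\Psi,(L+\nu)\Psi\ra^{1/2}
\]
for all $\Psi$ in the form domain. For $|k|\le1$, \eqref{shift} and \eqref{gap} give $L\le T(k)+C|k|(T(k)+1)\le C'T(k)$. So $L+\nu\le CT(k)+d$. Taking $\Psi=T(k)^{-1}\xi$ with $\|\xi\|=1$, we obtain
\[
\|T(k)^{-1}O\Phi\|\le C(|k|+\mu)^{-1/2}+Cd^{1/2}(|k|+\mu)^{-1}.
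\]
Next, $|e^{-ik\cdot x_j}-1|\le C(|k|+\mu)\min(|x|,1/\mu)$. By lemma \ref{decay},
\[
Y(k)\Phi=(J-Qv)\Phi+Qv\,\frac{k}{\omega_v(k)}\cdot(U-v)\Phi+O(|k|+\mu).
\]
The remaining bounds follow, since $d^{1/2}\le C\mu^{1/4}$.
\end{proof}

The following properties of ground states are needed for part (iii).

\begin{lemma}\label{gs}
In case (c), a normalized ground state $\Phi$ satisfies $\la\Phi,U\Phi\ra=v$, $\la\Phi,J\Phi\ra=Qv$ and
\begin{equation}\label{soft}
\|a(k)\Phi\|_\D+\|a(k)\pi_j\Phi\|\le C|k|^{-1}1_{\{|k|\le\Lambda\}} .
\end{equation}
Moreover $a(k)\Phi=gG_0(k)\cdot b(k)$, with $\|\partial^\alpha b(k)\|_\D\le C_\alpha|k|^{-1-|\alpha|}$ for $0<|k|\le2\Lambda$.
\end{lemma}

\begin{proof}
The expectations follow from \eqref{quad} with $d=0$ and $t\to0$. For bounded $k$, lemma \ref{basic} gives $\|T(k)^{-1}\xi\|_\D\le C(\|\xi\|+\|T(k)^{-1}\xi\|)$. Thus \eqref{soft} follows from lemma \ref{infra} and \eqref{api}, and $T(k)^{-1}$ maps into $\D$ with norm at most $C/|k|$. For $\alpha\ne0$, the derivative $\partial^\alpha T(k)$ maps $\D$ to the Hilbert space with norm at most $C|k|^{1-|\alpha|}$. By lemma \ref{decay}, $\|\partial^\alpha Y(k)\Phi\|\le C|k|^{-|\alpha|}$. The Leibniz rule gives the last bound.
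\end{proof}

\subsection{Proof of (i) of theorem \ref{main}.}

Let $\Phi_n$ be $\mu_n$-states, with $\mu_n\ge0$ and $\mu_n\to0$. Let $b_n$ be the corresponding functions in \eqref{pt}. By lemma \ref{infra}, in each of the three cases the functions $|G_0(k)|\,\|b_n(k)\|$ have a common square integrable majorant. In particular $\la\Phi_n,\Np\Phi_n\ra$ is bounded. On each compact subset of $\R^3\setminus\{0\}$, the resolvent identity and lemma \ref{decay} give
\[
\|b_n(k)-b_n(k')\|\le C(|k-k'|+\mu_n).
\]
Given $\varepsilon>0$, choose such a compact set outside which the majorant has small norm, and cut it into finitely many small cells. Let $\Pi$ be the projection in $\hh$ onto the span of the restrictions to these cells of the three components of $G_0$. Replacing $b_n$ by a constant on each cell, we get, for large $n$,
\[
\|(1-\Gamma(\Pi))\Phi_n\|^2\le\la\Phi_n,\dG(1-\Pi)\Phi_n\ra=\|(1-\Pi)a(\cdot)\Phi_n\|^2\le\varepsilon .
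\]
For fixed $n_0$, the vectors $1_{\{\Np\le n_0\}}\Gamma(\Pi)\Phi_n$ are functions of $x$ with values in a finite dimensional space. They are bounded in $H^1$, and tight by lemma \ref{decay}. By Rellich's theorem they form a precompact sequence. Hence $(\Phi_n)$ is precompact.

Take $\mu_n>0$. We have $\la\Phi_n,H^v(P)\Phi_n\ra\le E(P)+d_{\mu_n}+\mu_n^2$. By lower semicontinuity of the form, any limit point is a ground state. Taking $\mu_n=0$ shows that the unit sphere of the eigenspace is compact. \qed

\subsection{Proof of (ii) of theorem \ref{main}.}

Let $I=I_1\sqcup I_2$. For the moment we impose antisymmetry only within $I_1$ and within $I_2$. Move the origin to the center of mass of $I_1$; this is a unitary change of representation. With $p^{(2)}=\sum_{I_2}p_j$, the kinetic momenta become
\begin{equation}\label{frame}
\pi_j=\begin{cases}\tilde p_j+\frac{m_j}{M_1}(P-p^{(2)}-\Pp)-gz_jA(x_j),&j\in I_1,\\
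p_j-gz_jA(x_j),&j\in I_2,\end{cases}
\end{equation}
where $\tilde p_j$ now refers to $I_1$. Define $H^{\rm dec}$ on the doubled Fock space $\F\otimes\F=\F(\hh\oplus\hh)$ as follows. Couple $I_i$ to the $i$th factor only, use the total $\Pp$ and $\Hp$, and delete the Coulomb potential between the two clusters. Then
\[
H^{\rm dec}\simeq\int^\oplus\big(H_{I_1}(P-q)+H_{I_2}(q)\big)\,dq ,
\]
so that $\inf\sigma(H^{\rm dec})=\min_q\,(E_{I_1}(P-q)+E_{I_2}(q))$.

\medskip\noindent\emph{The first inequality.}
A form core for $H^{\rm dec}$ is spanned by products of $C_0^\infty$ functions of the positions with vectors $a^*(u_1)\cdots a^*(u_n)\Omega\otimes a^*(u_1')\cdots a^*(u'_{n'})\Omega$, where the $u_l,u_l'$ are bounded with compact support. Given a vector in this core, translate the particles of $I_2$ and the photons of the second factor by $y$. Then let all the creation operators act on one vacuum.

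Expand the norm and the energy of the resulting vector by Wick's theorem. Each contraction between the two clusters is the integral of an integrable function against $e^{\pm ik\cdot y}$. It tends to zero as $|y|\to\infty$, and so does the Coulomb energy between the clusters. Hence the Rayleigh quotient tends to that of the original vector for $H^{\rm dec}$. For large $|y|$, a permutation of electrons that does not preserve $I_1$ moves the support to a disjoint set. So antisymmetrization does not change the quotient. This proves $E_I(P)\le E_I^{(2)}(P)$.

\medskip\noindent\emph{The second inequality.}
We claim that for all $r,\varepsilon>0$ there is $r'(r,\varepsilon)$ such that
\begin{equation}\label{sep}
\la\Psi,H_I(P)\Psi\ra\ge(E_I^{(2)}(P)-\varepsilon)\|\Psi\|^2
\end{equation}
whenever $\Psi$ is supported where ${\rm diam}\,I_1\le r$ and ${\rm dist}(I_1,I_2)\ge r'$.

It suffices to consider unit vectors in a bounded subset of $\D$. Let $\chi_0^2+\chi_1^2=1$, with $\chi_0,1-\chi_1\in C_0^\infty(\R)$ and $\chi_0=1$ on $[0,1]$. We have
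\[
[e^{it\Hp/\lambda},\phi(u)]=\phi\big((e^{it|k|/\lambda}-1)u\big)e^{it\Hp/\lambda}.
\]
By Fourier inversion, \eqref{std} and dominated convergence, the commutators of $\chi_i(\Hp/\lambda)$ with $A(x)$ and $B(x)$ tend to zero relative to $(\Hp+1)^{1/2}$ as $\lambda\to\infty$, uniformly in $x$. So the energy of $\Psi$ is the sum of those of the $\chi_i(\Hp/\lambda)\Psi$, up to $o(1)$. For large $\lambda$, the part $i=1$ satisfies \eqref{sep} by lemma \ref{basic}. We may therefore fix $\lambda$ and assume that $\Hp\le C\lambda$ on $\Psi$.

Let $k'$ be a function of $k$ that is constant on the cells of a countable partition of $\R^3\setminus\{0\}$, with $|k-k'|\le\vartheta|k|$ for a small $\vartheta$. The components of $G_x$ and $F_x$ with $|x|\le r$ form a compact set for $\|\cdot\|_-$. So there is a finite rank projection $\Pi$, commuting with $k'$ and supported in finitely many cells, such that $\|\Pi^\perp G_x\|_-+\|\Pi^\perp F_x\|_-\le\vartheta$ for $|x|\le r$. By the Riemann--Lebesgue lemma, $\|\Pi G_x\|_-+\|\Pi F_x\|_-\le\vartheta$ for $|x|\ge r'-r$, if $r'$ is large.

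Let $\iota u=(\Pi u,\Pi^\perp u)$. The isometry $\Gamma(\iota):\F\to\F\otimes\F$ intertwines $\phi(u)$ with $\phi(\iota u)$. It also intertwines $\dG(k')$ and $\dG(|k'|)$ with their doubled versions. On our vectors these differ from $\Pp$ and $\Hp$ by $O(\vartheta\lambda)$. Therefore
\[
\la\Psi,H_I(P)\Psi\ra=\la\Gamma(\iota)\Psi,H^{\rm dec}\Gamma(\iota)\Psi\ra+O_\lambda(\vartheta)+O(1/r'),
\]
and \eqref{sep} follows.

Let $n=|I|$. Choose $r_1$ large, and $r_{l+1}\ge3\max(r_l,r'(3r_l,\varepsilon))$ for $l\le n$. For $l\le n$ and each splitting of $I$, set
\[
u_{l,I_1}=\min\Big(1,\ \frac{(3r_l-{\rm diam}\,I_1)_+}{r_1},\ \frac{({\rm dist}(I_1,I_2)-r_{l+1}/3)_+}{r_1}\Big).
\]
If ${\rm diam}\,I>2r_{n+1}$, one of these functions equals $1$. Indeed, one of the $n$ shells $r_l<|\cdot|\le r_{l+1}$ around a given particle is empty, and we take for $I_1$ the particles within distance $r_l$ of it. On that region the functions $u_{l,I_1}/(\sum u^2)^{1/2}$ form a quadratic partition of unity with gradients $O(1/r_1)$. Each preserves antisymmetry within its two clusters. The IMS formula and \eqref{sep} give $\Sigma_I(P)\ge E_I^{(2)}(P)-\varepsilon-C/r_1^2$. \qed

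\subsection{Proof of (iii) of theorem \ref{main}.}

Let $P=P_1+P_2$ and $E_i=E_{I_i}(P_i)$. Let $f_i$ be the function $f_v$ of the cluster $I_i$, and let $\Phi_i$ be a normalized ground state of $H^v_{I_i}(P_i)$. We use the representation \eqref{frame}. The variables are the internal coordinates $x$ of both clusters and the center of mass $y$ of $I_2$, so that $p^{(2)}=p_y$. We write $u^y=e^{-ik\cdot y}u$. Until step 6 we omit the Coulomb potential and the antisymmetry between the clusters. We set
\[
\psi_R(y)=R^{-3/2}\psi(y/R),\qquad [\zeta]_R=\Big(\int\psi_R(y)^2\,\|\zeta(y)\|^2dy\Big)^{1/2}.
\]

\medskip\noindent\emph{Step 1. The classical fields.}
We conjugate the Hamiltonian by $W(f_2^y)W(f_1)$ and call the result $H'$. As in lemma \ref{basic}, this is done first for approximations of $f_i$ in $\hh$, and it does not change the infimum over any set of configurations. The operator $W(f_2^y)$ commutes with $p_y+\Pp$. With $\hat G_j$ as in \eqref{api} for the cluster containing $j$, the kinetic momenta of $H'$ are therefore
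\begin{align*}
&\tilde p_j+\tfrac{m_j}{M_1}(P-p_y-\Pp)-\phi(\hat G_j)-c_j-\beta_j,&&\beta_j=2\re\la gz_jG_{x_j},f_2^y\ra&&(j\in I_1),\\
&\tilde p_j+\tfrac{m_j}{M_2}p_y-\phi(\hat G_j^y)-c_j-\beta_j,&&\beta_j=2\re\la\hat G_j^y,f_1\ra&&(j\in I_2).
\end{align*}
Here $c_j=\frac{m_j}{M_i}\la f_i,kf_i\ra+2gz_j\re\la G_{x_j},f_i\ra$ is the function already present in $H^v_{I_i}$. The field energy becomes
\[
\Hp+\phi(|k|f_1)+\phi(|k|f_2^y)+\sum_i\la f_i,|k|f_i\ra+\beta_0,\qquad\beta_0=2\re\la f_1,|k|f_2^y\ra .
\]
The spin terms are those of the two displaced clusters, plus
\[
\beta_B=-2g\sum_{j\in I_1}s_j\cdot\re\la F_{x_j},f_2^y\ra-2g\sum_{j\in I_2}s_j\cdot\re\la F^y_{x_j},f_1\ra .
\]

\medskip\noindent\emph{Step 2. A finite rank projection.}
For each $t=2^{-l}\Lambda\ge R^{-4}$, $l\ge0$, cut the shell $\{t/2<|k|\le t\}$ into cells by a grid of cubes of side $tR^{-1/10}$. Let $\Pi$ be the projection onto the span of the components of $1_{\rm cell}\,k^\alpha G_0$ with $|\alpha|\le19$. It preserves each shell, and has rank at most $CR^{3/10}$ there. We need two estimates, both for functions with values in a Hilbert space.

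First, let $\kappa\in\{0,1\}$, and suppose that $\|\partial^\alpha b(k)\|\le|k|^{-\kappa-|\alpha|}$ for $|\alpha|\le20$ and $|k|\le2\Lambda$. Then
\begin{equation}\label{near}
\big\||k|^{\kappa-1/2}\,\Pi^\perp(G_0\cdot b)\big\|\le CR^{-2}.
\end{equation}
Indeed, on a cell $b$ differs from its Taylor polynomial by $O(t^{-\kappa}R^{-2})$, and $|k|^{-1/2}G_0$ is square integrable. The part of the ball $|k|\le\Lambda$ not covered by the shells contributes $O(R^{-2})$.

Second, suppose that $\|u(k)\|\le|k|^{-\kappa}$ for some real $\kappa$, and let $0<r<3/2$. Then
\begin{equation}\label{far}
\big[\,|k|^{\kappa+r-3/2}\,\Pi u^y\,\big]_R\le CR^{-9r/10}.
\end{equation}
Indeed, if $w\in\hh$ is a unit vector supported in the shell $t$, Plancherel's theorem gives $\int\|\la w,u^y\ra\|^2dy\le Ct^{-2\kappa}$. Sum over an orthonormal basis of the range of $\Pi$ in that shell and use $\psi_R^2\le CR^{-3}$. Using also $\|\Pi\|\le1$, we see that the shell contributes at most $Ct^{2r-3}\min(t^3,R^{-27/10})$ to the square of the left side. The sum over $t$ gives \eqref{far}.

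\medskip\noindent\emph{Step 3. The trial state.}
Let $\iota u=(\Pi u,\Pi^\perp u)$, and write $\F\otimes\F\simeq\F(\iota\hh)\otimes\F((\iota\hh)^\perp)$. We let $H'$ act on the factor $\F(\iota\hh)\simeq\F$. This does not change any infimum. It amounts to replacing $\phi(u)$ by $\phi(\iota u)$ and $\dG(\tau)$ by $\dG(\iota\tau\iota^*)$. Our trial state is the unit vector
\[
\Psi=\psi_R(y)\,e^{iP_2\cdot y}\ \Phi_1\otimes e^{-iy\cdot\Pp}\Phi_2 .
\]
We compare $H'$ with the operator in which $I_i$ is coupled to the $i$th factor of $\F\otimes\F$ only, $\dG(\tau\oplus\tau)$ is used, and the $\beta$'s are omitted. Apart from the $\beta$'s, the differences in the kinetic momenta and in the remaining terms are linear combinations of the following operators, with spin matrices allowed as coefficients:
\begin{itemize}
\item[(1)] $\phi(\iota u-(u,0))$ for $I_1$, and $\phi(\iota u^y-(0,u^y))$ for $I_2$, where $u$ is $|k|f_i$ or a component of $\hat G_j$ or $F_{x_j}$;
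\item[(2)] $\dG(\eta)$, where $\eta=\iota\tau\iota^*-\tau\oplus\tau$ and $\tau$ is $|k|$ or a component of $k$.
\end{itemize}
Let $\Psi_j$, for $j\in I_i$, be $\Psi$ with $\Phi_i$ replaced by $\pi_j\Phi_i$. The $j$th kinetic momentum of the comparison operator maps $\Psi$ to $\Psi_j+\Psi_j'$, where $\Psi_j'$ is $\Psi$ with $\psi_R$ replaced by $\pm i\frac{m_j}{M_i}\nabla\psi_R$. We have $\|\Psi_j'\|=O(1/R)$. Also $\la\Psi_j,\Psi_j'\ra=0$, because $\int\psi\nabla\psi=0$. Hence
\begin{multline}\label{exp}
\la\Psi,H'\Psi\ra=E_1+E_2+\la\Psi,(\Delta_0+\beta_0+\beta_B)\Psi\ra\\
+\sum_j\frac1{2m_j}\Big(2\re\la\Psi_j,(\Delta_j-\beta_j)\Psi\ra+\|\Psi_j'+(\Delta_j-\beta_j)\Psi\|^2\Big),
\end{multline}
where $\Delta_0$ and the $\Delta_j$ are combinations of operators of types (1) and (2). The next step shows in particular that $\Psi$ is in the form domain of $H'$.

\medskip\noindent\emph{Step 4. The operators of types (1) and (2).}
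Let $\Delta$ be one of them. Let $\Psi'$ be a component of some $\Psi_j$, or $\Psi$ multiplied by a matrix in the spin variables. We claim that
\begin{equation}\label{small}
\|\Delta\Psi\|\le CR^{-9/10},\qquad|\la\Psi',\Delta\Psi\ra|\le CR^{-9/8}.
\end{equation}
By \eqref{soft}, the norms $\|\Np^{1/2}\Psi\|$ and $\||k|^{-1/4}a(\cdot)\Psi'\|$ are bounded. At fixed $(x,y)$, the norms of $\Psi'$, $\Np^{1/2}\Psi$ and $|k|^{-1/4}a(\cdot)\Psi'$ are $|\psi_R(y)|$ times functions of $x$.

For type (1) and $I_1$, the test function is $(-\Pi^\perp u,\Pi^\perp u)$. By \eqref{near} with $\kappa=0$, its norm $\|\cdot\|_-$ is at most $CR^{-2}(1+|x|)^{20}$. So $\|\Delta\Psi\|\le CR^{-2}$, by \eqref{std} and lemma \ref{decay}.

For type (1) and $I_2$, the test function is $\zeta=(\Pi u^y,-\Pi u^y)$, with $|u(k)|\le C|k|^{-1/2}$ uniformly in $x$. By \eqref{far} with $r=1$ and $r=5/4$,
\[
[\zeta]_R\le CR^{-9/10},\qquad[\,|k|^{1/4}\zeta\,]_R\le CR^{-9/8}.
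\]
The first bound and \eqref{std} control $\|\Delta\Psi\|$. For the matrix element, write it as $\la\Psi',a(\zeta)\Psi\ra+\la a(\zeta)\Psi',\Psi\ra$. Then use the second bound and the inequality $\|a(\zeta)\Psi'\|\le\||k|^{1/4}\zeta\|\,\||k|^{-1/4}a(\cdot)\Psi'\|$ at each $(x,y)$.

For type (2), put $\xi=\eta\,a(\cdot)\Psi$. Then $\Delta\Psi=\int a^*(k)\xi(k)dk$ and $\la\Psi',\Delta\Psi\ra=\la a(\cdot)\Psi',\xi\ra$. We have
\begin{align*}
\eta(u,0)&=(-\Pi^\perp\tau u,\Pi^\perp\tau u)-\iota\tau\Pi^\perp u,\\
\eta(0,u^y)&=(\Pi\tau u^y,-\Pi\tau u^y)-\iota\tau\Pi u^y .
\end{align*}
We use the first line with $u=a(\cdot)\Phi_1$ and the second with $u=a(\cdot)\Phi_2$, both regarded as $\D$-valued functions. By lemma \ref{gs}, estimate \eqref{near} applies to the first line and \eqref{far} to the second. In both lines we take $\kappa=0$ for the first term and $\kappa=1$ for the other. Since $e^{-iy\cdot\Pp}$ commutes with $\Hp$, we get
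\[
\big\||k|^{r-3/2}(\Hp+1)^{1/2}\xi\big\|\le CR^{-9r/10}\qquad(r=1,\ 5/4).
\]
The case $r=1$ and \eqref{std} give the first bound in \eqref{small}. The case $r=5/4$ gives the second.

\medskip\noindent\emph{Step 5. The magnetic interaction.}
Each $\beta$ is made of integrals $\int e^{\pm ik\cdot y}w(k)dk$ over $|k|\le\Lambda$, with $|w(k)|\le C|k|^{-2}$. The region $|k|\le1/R$ contributes $O(1/R)$, and Plancherel's theorem applies to the rest. So $[\beta]_R\le C/R$, uniformly in $x$. With \eqref{small}, the squares in \eqref{exp} are $O(R^{-9/5})$.

For $\beta_B$ and for $\beta_j-\beta_j|_{x=0}$ we have $|w(k)|\le C(1+|x|)/|k|$, which is square integrable. By Plancherel's theorem these terms contribute $O(R^{-3/2})$. In the remaining terms $\beta_j$ depends on $y$ only, and we can insert the expectations of $J$ and $U$ from lemma \ref{gs}. Since $gQ_iv\cdot G_0=\omega_vf_i$, we find
\begin{align*}
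\sum_{j\in I_1}\frac{\la\Phi_1,\pi_j\Phi_1\ra}{m_j}\cdot\beta_j|_{x=0}&=2\re\la\omega_vf_1,f_2^y\ra,\\
\sum_{j\in I_2}\frac{\la\Phi_2,\pi_j\Phi_2\ra}{m_j}\cdot\beta_j|_{x=0}&=2\re\la(\omega_v+v\cdot k)f_2^y,f_1\ra=\beta_0 .
\end{align*}
The second sum cancels $\beta_0$ in \eqref{exp}. Let $v_\perp$ be the part of $v$ orthogonal to $k$, and let $\chi(k)=\int\psi(y)^2\cos(k\cdot y)dy$. We have shown that
\[
\la\Psi,H'\Psi\ra=E_1+E_2-\frac{g^2Q_1Q_2}{2\pi^2}\int_{\R^3}\frac{|\rho(k)|^2|v_\perp|^2}{|k|\,\omega_v(k)}\chi(Rk)\,dk+O(R^{-9/8}).
\]
Substitute $k\to k/R$. By dominated convergence we may replace $\rho(k/R)$ by $\rho(0)$, with an error $o(1/R)$. The even part of $|v_\perp|^2/(|k|\omega_v)$ is
\[
\frac{|v_\perp|^2}{k^2-(v\cdot k)^2}=\frac1{k^2}-\frac{1-v^2}{k^2-(v\cdot k)^2}.
\]
The integral of $e^{ik\cdot y}/(k^2-(v\cdot k)^2)$, as a distribution, is $2\pi^2((1-v^2)y^2+(v\cdot y)^2)^{-1/2}$. Thus
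\begin{equation}\label{magn}
\la\Psi,H'\Psi\ra=E_1+E_2+\frac{Q_1Q_2}{R}\int\psi^2\Big(V_v-\frac{e^2}{|y|}\Big)dy+o(1/R).
\end{equation}

\medskip\noindent\emph{Step 6. The Coulomb potential and the Pauli principle.}
Multiply $\Psi$ by a smooth cutoff to the region $|x|\le R^{1/2}$. By the IMS formula, the lower bound on $H'$ and lemma \ref{decay}, this changes the norm by $O(R^{-2})$ and raises the energy by at most $O(R^{-2})$. On the support of the new state, the Coulomb potential between the clusters is $e^2Q_1Q_2/|y|+O(R^{-3/2})$. On this support $I_1$ is the set of particles within distance $CR^{1/2}$ of the nucleus. So antisymmetrization does not change the Rayleigh quotient. Adding the Coulomb term to \eqref{magn} proves (iii). \qed

\section{Proof of theorems \ref{ions} and \ref{weak}.}

\begin{proof}[Proof of theorem \ref{ions}]
The argument following theorem \ref{main} proves binding for all $N\le Z$. Assertions (i) and (ii) are then cases (c) and (b) of theorem \ref{main}(i). At a minimum point of $E$ we have $c(P)\le0$, and \eqref{vel} holds with $v=0$.
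\end{proof}

\begin{proof}[Proof of theorem \ref{weak}]
Let $H^{\rm free}(P)$ be the operator at $g=0$. By \eqref{std},
\[
\pm(H(P)-H^{\rm free}(P))\le C|g|(H^{\rm free}(P)+C)
\]
for $|g|\le1$ and all $P$. Also $H^{\rm free}(P)\ge h$ for all $P$, and $H^{\rm free}(P)\ge h+P^2/2M$ for $|P|\le M$. Put $E_{\rm el}=\inf\sigma(h)$. For small $g$ and $|P|\le\theta M$ it follows that $\inf E\ge E_{\rm el}-C|g|$, that $E(P)=E_{\rm el}+P^2/2M+O(g)$, and that
\begin{equation}\label{pert}
H(P)-E(P)\ge\tfrac12(h-E_{\rm el})-C|g| .
\end{equation}
Lemma \ref{conc}, with $c=0$, gives $c(P)\le(\theta^2+C|g|)^{1/2}$.

By Zhislin's theorem \cite{Zh}, $E_{\rm el}$ lies strictly below the ionization threshold of $h$, and is an isolated eigenvalue of finite multiplicity. So \eqref{pert} implies \eqref{ims}. Thus \eqref{gap} and \eqref{ims} hold at $\mu=0$, uniformly for small $g$ and $|P|\le\theta M$, and theorem \ref{main}(i) gives a ground state. The constants in lemmas \ref{decay} and \ref{infra} are then uniform as well. Every normalized ground state $\Phi$ satisfies $\la\Phi,\Np\Phi\ra\le Cg^2$ by \eqref{pt}, and $\la\Phi,(h-E_{\rm el})\Phi\ra\le C|g|$ by \eqref{pert}. For small $g$, the projection onto $\ker(h-E_{\rm el})\otimes\Omega$ is therefore injective on the space of ground states.
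\end{proof}

\section{The subluminal momenta.}

We prove the three parts of theorem \ref{momenta}.

\subsection{Proof of (i).}

Let $P\in\Sub$. For $P'$ near $P$, continuity of $E$ gives $E(P'-k)\ge E(P')-c(P)|k|-d$ for all $k$, with $d$ small. So $\Sub$ is open by lemma \ref{conc}. The minimum of $E(P)-v\cdot P$ is attained by lemma \ref{basic}. At $P_v$, \eqref{vel} holds with $C=0$, and hence \eqref{super} holds with $u=v$. For $P=P_v+q$ we get
\[
E(P-k)\ge E(P_v)+v\cdot(q-k)\ge E(P)-|v||k|-q^2/2M .
\]
Lemma \ref{conc} gives $c(P)\le|v|+|q|/M$. \qed

\subsection{Proof of (ii).}

If $|\rho|\le1$, then $\|G_x\|^2\le\Lambda^2/\pi$ and $\||k|^{-1/2}F_x\|^2\le2\Lambda^3/3\pi$. Take trial states without photons. Since $\inf\sigma(h)\le0$, they give
\[
E(P)\le\frac{P^2}{2M}+\frac{g^2\Lambda^2}{2\pi}\Big(\frac Nm+\frac{Z^2}{\mn}\Big).
\]
To bound $\inf E=\inf\sigma(H)$ from below, drop the kinetic energy of the nucleus and the repulsion between the electrons. Since $A(x)$ is symmetric, the diamagnetic inequality $|\nabla_j\|\Psi\||\le\|(p_j-gA(x_j))\Psi\|$ holds pointwise in the positions. So the kinetic energy of each electron, plus its attraction to the nucleus, is at least $-mZ^2e^4/2$.

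Let $\varsigma=N/2m+|\gn|sZ/2\mn$. In a unit vector the spin terms are bounded by $2|g|\varsigma(2\Lambda^3/\pi)^{1/2}\|\Hp^{1/2}\Psi\|$. Together with $\Hp$ they are therefore at least $-2g^2\varsigma^2\Lambda^3/\pi$. Altogether $E(P)-\inf E\le P^2/2M+\delta$. Lemma \ref{conc}, with $c=0$, gives $c(P)\le(P^2/M^2+2\delta/M)^{1/2}$. \qed

\subsection{Proof of (iii).}

Let $e_1,e_2,e_3$ be the standard basis. It suffices to show that $E(P)-P\cdot e_3$ is not bounded below. The points $P_{\theta e_3}\in\Sub$ then cannot stay bounded as $\theta\uparrow1$.

Choose $k_0>0$ such that $|\rho|\ge|\rho(0)|/2$ on $\{|k|\le2k_0\}$, and a real $\chi\in C_0^\infty(0,k_0)$ with $\int t\chi(t)dt=1$. Write $k=(k_\perp,k_3)$. For $\lambda>0$ and small $\varepsilon$, let
\[
w_\varepsilon(k_\perp)=\frac{1_{\{\varepsilon^2<|k_\perp|<\varepsilon\}}}{2\pi|k_\perp|^2|\log\varepsilon|},\qquad
\alpha(k)=-i\pi\lambda\,\frac{|k|^{1/2}}{\overline{\rho(k)}}\,(\epsilon(k)\cdot e_1)\,\chi(k_3)\,w_\varepsilon(k_\perp).
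\]
We have $\int w_\varepsilon=1$ and $\int|k_\perp|^2w_\varepsilon^2=1/(2\pi|\log\varepsilon|)$. On the support of $\alpha$, $|k|-k_3\le C|k_\perp|^2$. Therefore, as $\varepsilon\to0$,
\[
\la\alpha,(|k|-k_3)\alpha\ra\to0,\qquad
2\re\la G_x,\alpha\ra\to a_\lambda(x):=\lambda e_1\int\sin(tx_3)\chi(t)\,dt,
\]
the second limit holding locally in $C^1$.

Let $h_\lambda$ be the particle part of \eqref{H}, with $A$ and $B$ replaced by $a_\lambda$ and ${\rm curl}\,a_\lambda$. Evaluate $H$ minus the third component of the total momentum in $\varphi\otimes W(\alpha)\Omega$, where $\varphi\in C_0^\infty$ is normalized, and let $\varepsilon\to0$. We get
\[
\inf_P\,(E(P)-P\cdot e_3)\le\Big\la\varphi,\Big(h_\lambda-\sum_je_3\cdot p_j\Big)\varphi\Big\ra+g^2\|G_0\|^2\sum_j\frac{z_j^2}{2m_j}.
\]
Take $\varphi(x)=\lambda^{3(N+1)/4}\varphi_0(\lambda^{1/2}x)$ and let $\lambda\to\infty$. The right side, divided by $\lambda$, tends to the energy of $\varphi_0$ for noninteracting particles in the constant magnetic field $e_2$. The infimum of this energy is the sum of the lowest Landau levels, spin included. Antisymmetry does not raise it, since the electrons can be placed far apart. It equals
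\[
\sum_j\Big(\frac{|gz_j|}{2m_j}-|g|\,\|s_j\cdot e_2\|\Big)=\frac{|g|Z}{2\mn}\,(1-|\gn|s)<0 .
\]
Hence $\inf_P(E(P)-P\cdot e_3)=-\infty$. \qed

\end{document}
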